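\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Hess}{Hess}

\title[Self-Correlations of Hurwitz Class Numbers]{The Exponent $5/4$ for Self-Correlations\\ of Hurwitz Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H(n)$ be the Hurwitz class number. Walker evaluated $\sum_{n\le X}H(n)H(n+\ell)$ with error $O(X^{5/3+\epsilon}+X^{1+\epsilon}\ell)$ and predicted a secondary term of order $X^{3/2}$. We establish this term and reduce the error to $O(X^{5/4+\epsilon}+X^{1+\epsilon}\ell^{1/2})$, uniformly for $1\le\ell\le X$.
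\end{abstract}

\maketitle

\section{Introduction}

Averages of class numbers of binary quadratic forms have been studied since Gauss. For the first moment, a main term and a secondary term are both known. The remaining error is tied to the sphere problem; see Chamizo and Iwaniec~\cite{CI} and the recent improvements in~\cite{BK,JLSX}.

Less is known about correlations under additive shifts. Kumaraswamy~\cite{Ku} treated them by the circle method, for fundamental discriminants outside the class $1\bmod 8$, with error $O(X^{2-1/60+\epsilon})$ for a fixed shift. Walker~\cite{Wa} applied spectral theory to the Hurwitz class number $H(n)$, which counts the classes of positive definite forms of discriminant $-n$, each weighted by the reciprocal of the order of its stabilizer in $\mathrm{PSL}_2(\Z)$. Put
\[
\mathfrak s_\nu(\ell):=2\sigma_{-\nu}(\tfrac\ell4)-\sigma_{-\nu}(\tfrac\ell2)+\sigma_{-\nu}(\ell_o),
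\]
where $\ell_o$ is the odd part of $\ell$ and $\sigma_\nu(m)=\sum_{d\mid m}d^\nu$ is read as $0$ if $m\notin\Z$. Then \cite[Theorem 1.1]{Wa} states that
\begin{equation}\label{eq:walker}
\sum_{n\le X}H(n)H(n+\ell)=\frac{\pi^2\mathfrak s_2(\ell)}{252\zeta(3)}X^2+O_\epsilon\big(X^{\frac53+\epsilon}+X^{1+\epsilon}\ell\big).
\end{equation}
We know of no sharper estimate in the literature. Walker conjectured that
\begin{equation}\label{eq:conj}
\sum_{n\le X}H(n)H(n+\ell)=\frac{\pi^2\mathfrak s_2(\ell)}{252\zeta(3)}X^2-\frac{2\mathfrak s_1(\ell)}{9\pi}X^{\frac32}+O_\epsilon\big((X\ell)^{1+\epsilon}\big),
\end{equation}
and proved a smoothed analogue. We obtain the following result for the sharp cutoff.

\begin{theorem}\label{thm:main}
For all $\epsilon>0$, uniformly for integers $1\le\ell\le X$, we have
\begin{align*}
\sum_{n\le X}H(n)H(n+\ell)
&=\frac{\pi^2\mathfrak s_2(\ell)}{126\zeta(3)}\int_0^X\sqrt{t(t+\ell)}\,dt
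-\frac{\mathfrak s_1(\ell)}{6\pi}\int_0^X\big(\sqrt t+\sqrt{t+\ell}\big)\,dt\\
&\qquad+O_\epsilon\big(X^{\frac54+\epsilon}+X^{1+\epsilon}\ell^{\frac12}\big).
\end{align*}
\end{theorem}

If $\ell\equiv2\bmod4$, the sum and both main terms vanish. Otherwise $\mathfrak s_1(\ell),\mathfrak s_2(\ell)\ge1$, and the secondary term exceeds the error for $\ell\le X^{1-3\epsilon}$.

The unweighted class number $h(-n)$ differs from $H(n)$ only for $n=3m^2$ or $4m^2$, and then by $O(1)$. Expanding the integrals and using $H(n)\ll n^{1/2+\epsilon}$ therefore gives the following.

\begin{corollary*}
For $1\le\ell\le X$, formula \eqref{eq:conj} holds with error $O_\epsilon(X^{5/4+\epsilon}+X\ell)$. In particular, Walker's conjecture is true for $X^{1/4}\le\ell\le X$. The same statements hold with $h(-n)h(-n-\ell)$ in place of $H(n)H(n+\ell)$.
\end{corollary*}

We do not prove \eqref{eq:conj} for fixed $\ell$. Its exponent $1$ would be optimal when $\ell\not\equiv 2\bmod 4$, since the sum then has jumps of size $\gg X$.

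\section*{Paper Methodology and Outline}

Our proof does not use spectral theory. We write $e(z)=e^{2\pi iz}$, and fractions $r=p/q$, $r'=p'/q',\dots$ are always reduced, with positive denominators. In \S\ref{sec:gauss} we expand $H(n)$ in the characters $e(nr)$, with coefficients involving the Gauss sums
\[
G(r):=\frac1q\sum_{b\bmod q}e(rb^2).
\]
In the product of two such expansions, the diagonal $r=r'$ gives both main terms. The other terms lead to sums of the following kind.

Let each of $\alpha,\alpha'$ be one of the two functions $q^{1/2}G(r)\mathbf 1_{2\nmid q}$ and $q^{1/2}G(r)\mathbf 1_{4\mid q}$. Let $w,w'$ be smooth functions supported in $[1,2]$. Let $k$ be smooth and supported in $[1,1+\eta]$ or in $[-1-\eta,-1]$, where $\eta>0$ is a sufficiently small absolute constant. Writing $\Q^j/\Z$ for the $j$-tuples of fractions modulo simultaneous integer translation, define
\[
\Sigma:=\sum_{(r,r')\in\Q^2/\Z}\alpha(r)\overline{\alpha'(r')}\,w\Big(\frac qA\Big)w'\Big(\frac{q'}B\Big)k\big(Y(r-r')\big)e(xr-x'r'),
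\qquad S:=\frac{Y\Sigma}{(AB)^{3/2}}.
\]

\begin{theorem}\label{thm:S}
Let $N\ge1$ and $x,x'\in[N,2N]$, and suppose that $\ell=x-x'$ is a non-zero integer. If $\epsilon>0$ is small, $\frac12\le A,B\le N^{1/2+\epsilon}$ and $Y\ge1$, then
\[
S\ll N^{O(\epsilon)}\big(N^{\frac14}+|\ell|^{\frac12}\big).
\]
The constant in $O(\epsilon)$ is absolute. The other depends only on $\epsilon$ and on bounds for $w,w',k$ and their derivatives.
\end{theorem}

When $AB\asymp Y$, the sum $\Sigma$ resembles $\sum e(\ell\,\overline{q'}/q+x'/(qq'))$. Bilinear forms in such Kloosterman fractions were studied in~\cite{DFI,BC}, but here the second term of the phase may oscillate rapidly, and we use this oscillation.

We majorize $|\Sigma|^2$ by a mean square over shifts and split the resulting quadruples of fractions into $\mathrm{SL}_2(\Z)$-orbits. Along an orbit the Gauss sums cancel, up to a periodic factor, leaving a smooth sum over primitive lattice points. Adding dilated copies of the mean square removes the primitivity condition, and Poisson summation then applies. The removal of coprimality by positivity and the differencing in Lemma~\ref{lem:cauchy} are standard devices, the latter due to van der Corput. Our count of near-stationary points is in the spirit of Bombieri and Iwaniec~\cite{BI}.

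The orbit decomposition is set up in \S\ref{sec:orbits}. We apply it to pairs of fractions in \S\ref{sec:two} and to quadruples in \S\ref{sec:four}, where the main difficulty is that the Hessian of the phase can degenerate. Theorem~\ref{thm:S} is proved in \S\ref{sec:S}, and Theorem~\ref{thm:main} in \S\ref{sec:final}.

\section{Class Numbers and Gauss Sums}\label{sec:gauss}

Recall that $q|G(r)|^2$ equals $1$ for odd $q$, $0$ for $q\equiv2\bmod4$, and $2$ for $4\mid q$. In particular $|\alpha|,|\alpha'|\le\sqrt2$. Put $q^*=q/(q,4)$ and $\widehat f(\xi)=\int f(t)e(-t\xi)\,dt$.

The following expansion comes from summing a constant Poincar\'e series over the classes of forms. Compare the treatment of Hurwitz's class number formula in~\cite{DIT}.

\begin{lemma}\label{lem:expansion}
There is a real smooth function $W$ on $[0,\infty)$, rapidly decaying together with all its derivatives, such that $W(t)=\frac\pi3-\frac t2+O(t^2)$ and, for all $n\ge1$,
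\[
H(n)=\sum_{r\in\Q/\Z}G(r)f_q(n)e(nr),\qquad f_q(t):=\frac{\sqrt t}{4q^*}\,W\Big(\frac{2q^*}{\sqrt t}\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=(2\pi t-1)e^{-\pi t}$ and $\psi(t)=2\sum_{j\ge1}\phi(j^2t)$. For a positive definite form $Q$ of discriminant $-n$, the series $\vartheta_Q(t)=\sum_{\mathbf a\in\Z^2}\exp(-2\pi tQ(\mathbf a)/\sqrt n)$ satisfies $\vartheta_Q(1/t)=t\vartheta_Q(t)$. Differentiating at $t=1$ gives
\[
1=\sum_{\mathbf a\ne0}\phi\big(2Q(\mathbf a)/\sqrt n\big)=\frac12\sum_{\mathbf a\text{ primitive}}\psi\big(2Q(\mathbf a)/\sqrt n\big).
\]
Sum this over the classes, with Hurwitz weights. The weighted number of primitive pairs $\pm\mathbf a$ with $Q(\mathbf a)=a$ is
\[
\#\{b\bmod2a:b^2\equiv-n\bmod4a\}=\frac12\sum_{r\in\frac1{4a}\Z/\Z}G(r)e(nr).
\]
Since $r\in\frac1{4a}\Z$ exactly when $q^*\mid a$, the expansion holds with $W(t)=t\sum_{j\ge1}\psi(jt)$.

Let $\vartheta_0(t)=\sum_{j\in\Z}e^{-\pi j^2t}$. Then
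\[
\psi(t)-1=-\vartheta_0(t)-2t\vartheta_0'(t)=-2t^{1/2}\frac{d}{dt}\vartheta_0(1/t),
\]
which vanishes to infinite order at $0$. Thus $\psi$ extends to an even Schwartz function with $\psi(0)=1$, and $\int_0^\infty\psi=2\zeta(2)\int_0^\infty\phi=\frac\pi3$. Poisson summation gives $W(t)=\frac\pi3-\frac t2+\sum_{j\ge1}\widehat\psi(j/t)$, and the stated properties follow.
\end{proof}

Apart from their size, we need only one property of the Gauss sums.

\begin{lemma}\label{lem:recip}
For $\gamma=(\begin{smallmatrix}*&*\\c&d\end{smallmatrix})\in\Gamma_0(4)$ there is a number $\upsilon(\gamma)$ of modulus $1$ such that $\alpha(\gamma r)=\upsilon(\gamma)\alpha(r)$ and $\alpha'(\gamma r)=\upsilon(\gamma)\alpha'(r)$ for all $r\in\Q$ with $cr+d>0$.
\end{lemma}

\begin{proof}
The series $\vartheta(z)=\sum_{j\in\Z} e(j^2z)$ satisfies $\vartheta(\gamma z)=\upsilon(\gamma)(cz+d)^{1/2}\vartheta(z)$ with $|\upsilon(\gamma)|=1$. By Poisson summation, $(-2iz)^{1/2}\vartheta(r+z)\to G(r)$ as $z\to0$ with $\arg z\to\frac\pi2$. Since $\gamma(r+z)-\gamma r\sim z(cr+d)^{-2}$, we obtain $(cr+d)^{1/2}G(\gamma r)=\upsilon(\gamma)G(r)$. Finally, $\gamma r$ has denominator $q(cr+d)=cp+dq\equiv\pm q\bmod4$.
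\end{proof}

\section{Sums over Orbits}\label{sec:orbits}

The hypotheses of Theorem~\ref{thm:S} are in force in \S\S\ref{sec:orbits}--\ref{sec:S}, and $N$ is large in terms of $\epsilon$. We write $U\lessapprox V$ for $U\ll N^{O(\epsilon)}V$. Conjugating $\Sigma$ exchanges the roles of $r$ and $r'$, so we assume $A\le B$. Put
\[
K=\frac{AB}Y,\qquad K_1=\frac{A^2}Y,\qquad K_2=\frac{B^2}Y,\qquad T=\frac NY.
\]
Every term of $\Sigma$ has $K\le|pq'-p'q|\le8K$, so we may assume $K\ge\frac18$. We will often use
\[
K_1K_2=K^2,\qquad K_1\le K\le K_2\le N^{2\epsilon}T,\qquad |S|^2=\frac{|\Sigma|^2}{K^3Y}.
\]

Fix an even, non-negative $\omega_0\in C_c^\infty(-\frac18,\frac18)$ with integral $2$, and let $\omega=\omega_0*\omega_0$. Then $\widehat\omega\ge0$ everywhere and $\widehat\omega\ge1$ on $[-1,1]$. For a Schwartz function $f$, real $y$ and $Z>0$, Poisson summation reads
\begin{equation}\label{eq:poisson}
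\sum_{j\in\Z}f\big(Z(\theta+j)\big)e\big(y(\theta+j)\big)=\frac1Z\sum_{n\in\Z}\widehat f\Big(\frac{n-y}Z\Big)e(n\theta).
\end{equation}

\subsection{Dilations and Orbits}
For odd $m\ge1$ define
\[
z_m(r,r')=\alpha(r)\overline{\alpha'(r')}\,w\Big(\frac{mq}A\Big)w'\Big(\frac{mq'}B\Big)k\Big(\frac{Y(r-r')}{m^2}\Big)e\Big(\frac{x'(r-r')}{m^2}\Big),
\]
so that $\Sigma=\sum z_1(r,r')e(\ell r)$. The spacing of Farey fractions gives
\begin{equation}\label{eq:trivial}
\sum_m\sum_{(r,r')\in\Q^2/\Z}|z_m(r,r')|\ll\sum_m\frac{A^2}{m^2}(1+K_2)\ll K^2Y.
\end{equation}
In particular $S\ll\sqrt{AB}$, and this bound needs no restriction on the sizes of $x,x',A,B$.

Let $\Gamma=\mathrm{SL}_2(\Z)$. Consider configurations $(\bc;\bp_1,\dots,\bp_j)$, in which $\bc\in\Z^2\smallsetminus2\Z^2$ is a row, the $\bp_i$ are primitive columns, and all $\bc\bp_i>0$. The group $\Gamma$ acts by $\bc\mapsto\bc\gamma^{-1}$, $\bp_i\mapsto\gamma\bp_i$. Each configuration can be moved to $\bc=(0,m)$, $\bp_i=(p_i,q_i)^{\mathsf T}$. This identifies the classes of configurations with the pairs consisting of an odd $m\ge1$ and a tuple $(r_i)\in\Q^j/\Z$. Under this identification,
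\begin{equation}\label{eq:invariants}
mq_i=\bc\bp_i,\qquad\frac{r_i-r_{i'}}{m^2}=\frac{\det(\bp_i,\bp_{i'})}{(\bc\bp_i)(\bc\bp_{i'})}.
\end{equation}
If the $r_i$ are not all equal, then $(\bp_i)$ has trivial stabilizer. A sum over odd $m$ and over such tuples is therefore a sum, over the $\Gamma$-orbits of $(\bp_i)$, of inner sums over $\bc$. We call these inner sums \emph{orbit sums}.

Each of our summands is a product of two factors. The \emph{arithmetic factor} is built from products such as $\alpha(r_i)\overline{\alpha'(r_{i'})}$ or $\alpha(r_i)\overline{\alpha(r_{i'})}$. The \emph{smooth factor} is a function of the quantities \eqref{eq:invariants}, and its support enforces $\bc\bp_i>0$.

Choose two columns $\bp,\bp'$ of the tuple with $h=\det(\bp,\bp')\ne0$. The orbit has a unique representative with
\[
\bp=(1,0)^{\mathsf T},\qquad\bp'=(\beta,h)^{\mathsf T},\qquad0\le\beta<|h|,\quad(\beta,h)=1.
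\]
We will always have $h\ll N^2$. Define the lattice
\[
\Lambda_{h,\beta}=\Big\{\Big(\frac{Aj_1}{4h},\frac{Bj_2}{4h}\Big):j_1,j_2\in\Z,\ j_1+\beta j_2\equiv0\bmod h\Big\},
\]
of covolume $AB/(16|h|)$. The next two lemmas will also be used with $B$ replaced by $A$.

\begin{lemma}\label{lem:orbit}
In an orbit sum, the arithmetic factor depends only on $\bc\bmod4$. If the smooth factor is $\Phi(\by)$, where $\by=(\bc\bp/A,\bc\bp'/B)$, then the orbit sum is
\[
\ll\frac{AB}{|h|}\sum_{\bxi\in\Lambda_{h,\beta}}|\widehat\Phi(\bxi)|.
\]
\end{lemma}

\begin{proof}
The fractions attached to $\bc$ are given by the columns $\gamma\bp_i$, where $\gamma\in\Gamma$ has bottom row $\bc/m$. If $\tilde\bc\equiv\bc\bmod4$, then the bottom rows of $\tilde\gamma$ and $\pm\gamma$ agree modulo $4$, so $\tilde\gamma\gamma^{-1}\in\Gamma_0(4)$. All the denominators are positive, so Lemma~\ref{lem:recip} applies, and $\upsilon$ cancels against $\overline\upsilon$.

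Now expand the arithmetic factor, extended by zero, in additive characters modulo $4$. Poisson summation in $\bc=(c,d)$ gives frequencies in $\frac14\Z^2$. The substitution $c=Ay_1$, $d=(By_2-\beta Ay_1)/h$ carries them to $\Lambda_{h,\beta}$.
\end{proof}

\subsection{The Dual Lattices}
A single lattice $\Lambda_{h,\beta}$ may be very skew, but it has few short vectors on average over $\beta$. Let $\nu_{h,\beta}(U)$ be the number of its non-zero vectors of length at most $U$.

\begin{lemma}\label{lem:count}
For all $U_1,U_2>0$,
\begin{equation}\label{eq:count1}
\sum_\beta\#\{\bxi\in\Lambda_{h,\beta}:|\xi_1|\le U_1,\ 0<|\xi_2|\le U_2\}\lessapprox\frac{h^2U_1U_2}{AB}+\frac{|h|U_2^2}{B^2}.
\end{equation}
If $|h|A\gg B$, then for all $U>0$,
\begin{equation}\label{eq:count2}
\sum_\beta\nu_{h,\beta}(U)\lessapprox\frac{h^2U^2}{AB}.
\end{equation}
\end{lemma}

\begin{proof}
A pair $(j_1,j_2)$ occurs only if $(j_1,h)=(j_2,h)=a$, say, and then for at most $a$ values of $\beta$. The pairs with $j_1\ne0$ thus contribute $\ll\sum_{a\mid h}a\cdot\frac{|h|U_1}{aA}\cdot\frac{|h|U_2}{aB}$. If $j_1=0$ then $h\mid j_2$, and the contribution is at most $2|h|\lfloor4U_2/B\rfloor\ll|h|U_2^2/B^2$. This proves \eqref{eq:count1}. In the same way, the vectors with $\xi_2=0$ contribute $\ll|h|U^2/A^2$ to \eqref{eq:count2}, which is acceptable when $|h|A\gg B$.
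\end{proof}

We also recall a standard fact from the geometry of numbers.
\begin{itemize}
\item[(G)] The points of a planar lattice in a convex set symmetric about $0$ either lie on one line through $0$, or number $O(\text{area}/\text{covolume})$.
\end{itemize}

\subsection{Oscillatory Integrals}
We write $\Hess g$ for the Hessian matrix of $g$.

\begin{lemma}\label{lem:osc}
Let $\Phi=V\cdot e(Fg)$, where $N^{3\epsilon}\le|F|\ll N$ and $V$ is smooth and supported in $[\frac14,4]^2$. Let $g$ be a real rational function of bounded degree, homogeneous of degree $-2$. Suppose that the derivatives of $V$ and $g$ of each order are $O(1)$ on $\operatorname{supp}V$. Put $\delta=N^\epsilon|F|^{-1/2}$ and
\[
E(\bxi)=\{\by\in\operatorname{supp}V:|\nabla g(\by)-\bxi/F|\le\delta\}.
\]
\begin{enumerate}
\item[a.] For every $C>0$, we have $\widehat\Phi(\bxi)\ll\meas E(\bxi)+O_C\big(N^{-C}(1+|\bxi|)^{-3}\big)$.
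\item[b.] If $|\nabla g|\gg1$ on $\operatorname{supp}V$, then $E(\bxi)$ is empty unless $|\bxi|\asymp|F|$. Moreover $E(\bxi)$ meets each ray from $0$ in length $O(\delta)$.
\item[c.] If $|\det\Hess g|\ge\Delta$ on $\operatorname{supp}V$, then $\meas E(\bxi)\ll\delta^2/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the integral with a smooth cutoff in $(\nabla g-\bxi/F)/\delta$. Where $|\nabla g-\bxi/F|\ge\delta/2$, each integration by parts saves a factor $|F|\delta^2=N^{2\epsilon}$. It saves a factor $|\bxi|$ once $|\bxi/F|$ exceeds a large constant. This proves (a). Part (b) follows from $\delta\le N^{-\epsilon/2}$ and $\nabla g(\rho\by)=\rho^{-3}\nabla g(\by)$. In (c), B\'ezout's theorem shows that $\nabla g$ is $O(1)$-to-one on $\operatorname{supp}V$, and we change variables.
\end{proof}

The error in (a) remains negligible after all the summations below, and we omit it. Note that $\delta^2F^2\lessapprox|F|$.

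\section{Mean Squares in Short Intervals}\label{sec:two}

Our first application of \S\ref{sec:orbits} concerns the sums $\mathcal G_A(n)=\sum_{r\in\Q/\Z}\alpha(r)w(q/A)e(nr)$.

\begin{lemma}\label{lem:two}
Let $Z_A=\min\big(A^2,(A^2N)^{1/3}\big)$. For $Z\ge1$ we have
\[
\sum_{|n-x|\le Z}|\mathcal G_A(n)|^2\lessapprox A^2(Z+Z_A).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, the left side is at most the term $m=1$ of
\[
Z\sum_{m\text{ odd}}\ \sum_{(r_1,r_2)\in\Q^2/\Z}\alpha(r_1)\overline{\alpha(r_2)}\,w\Big(\frac{mq_1}A\Big)\overline{w\Big(\frac{mq_2}A\Big)}\,\omega\Big(\frac{Z(r_1-r_2)}{m^2}\Big)e\Big(\frac{x(r_1-r_2)}{m^2}\Big),
\]
and the term of each $m$ is non-negative. The diagonal $r_1=r_2$ contributes $O(A^2Z)$. If $Z\ge4A^2$ there are no other terms.

In general, the other terms form orbits $(h,\beta)$ with $0<|h|\ll A^2/Z$. In the coordinates $y_i=\bc\bp_i/A$ the phase is $F/(y_1y_2)$, where $F=xh/A^2$. There are $\lessapprox1$ orbits with $|F|<N^{3\epsilon}$, and each has orbit sum $O(A^2)$. For any other $h$ we use Lemmas~\ref{lem:orbit} and~\ref{lem:osc} and \eqref{eq:count2}, noting that $\det\Hess\,(y_1y_2)^{-1}=3(y_1y_2)^{-4}$. The orbit sums with this $h$ total
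\[
\lessapprox\frac{A^2}{|h|}\cdot\delta^2\cdot\frac{h^2F^2}{A^2}\lessapprox\frac{Nh^2}{A^2}.
\]
Hence the mean square is $\lessapprox A^2Z+A^4N/Z^2$. Since it increases with $Z$, we may first enlarge $Z$ to $\max(Z,4A^2)$ or to $\max(Z,(A^2N)^{1/3})$, which gives the lemma.
\end{proof}

\begin{proposition}\label{prop:two}
If $Y\le A^2$ and $Y\le K\sqrt N$, then $S\lessapprox N^{1/4}$.
\end{proposition}

\begin{proof}
Define $\mathcal G_B'$ using $\alpha'$ and $w'$. By \eqref{eq:poisson},
\[
Y\Sigma=\sum_n\widehat k\Big(\frac{n-x'}Y\Big)\mathcal G_A(n+\ell)\overline{\mathcal G_B'(n)}.
\]
Truncate to $|n-x'|\le N^\epsilon Y$. Cauchy--Schwarz and Lemma~\ref{lem:two} give
\[
|S|^2\lessapprox\frac{(Y+Z_A)(Y+Z_B)}{AB}.
\]
Here $Z_A\le Z_B$ and $Z_A\le(A^2)^{1/4}(A^2N)^{1/4}=AN^{1/4}$, and likewise $Z_B\le BN^{1/4}$. This settles the case $Y\le Z_A$. If $Y\ge Z_B$, we use $Y^2/(AB)=Y/K\le\sqrt N$. If $Z_A<Y<Z_B$, then $\sqrt Y\le A$ gives $YZ_B/(AB)\le Z_B^{3/2}/B\le\sqrt N$.
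\end{proof}

\section{Correlations of Four Fractions}\label{sec:four}

For $L\ge1$ and $0<\tau\le1$, define
\begin{align*}
\mathcal Q&=\sum_{m\text{ odd}}\ \sum_{(r_1,r_1',r_2,r_2')\in\Q^4/\Z}z_m(r_1,r_1')\overline{z_m(r_2,r_2')}\,\omega\Big(\frac{L(r_1-r_2)}{m^2}\Big),\\
\mathcal T&=\sum_{m\text{ odd}}\ \sum_{(r_1,r_1',r_2')\in\Q^3/\Z}z_m(r_1,r_1')\overline{z_m(r_1,r_2')}\,\omega\Big(\frac{Y(r_1'-r_2')}{\tau m^2}\Big).
\end{align*}
Neither sum involves $\ell$, but each controls $\Sigma$.

\begin{lemma}\label{lem:cauchy}
We have $|\Sigma|^2\le L\mathcal Q$ if $L\ge|\ell|$, and $|\Sigma|^2\ll A^2\tau^{-1}\mathcal T$ for every $\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson},
\[
\mathcal Q=\sum_{m\text{ odd}}\frac{m^2}L\sum_{n\in\Z}\widehat\omega\Big(\frac{nm^2}L\Big)\Big|\sum_{(r,r')\in\Q^2/\Z}z_m(r,r')e(nr)\Big|^2,
\]
and we keep only $m=1$, $n=\ell$. With $Z=Y/(\tau m^2)$, the contribution of $(m,r_1)$ to $\mathcal T$ is
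\[
Z\int\Big|\sum_{r'\in\Q}z_m(r_1,r')\,\omega_0\big(Z(r'-t)\big)\Big|^2dt\ge0.
\]
For $m=1$ the integrand is supported in an interval of length $O(1/Y)$. By Cauchy--Schwarz, the contribution is then $\gg\tau|\sum_{r'}z_1(r_1,r')|^2$. A second application of Cauchy--Schwarz, over the $O(A^2)$ fractions $r_1\in\Q/\Z$, completes the proof.
\end{proof}

The rest of this section proves the following estimates.

\begin{proposition}\label{prop:four}
We have $\mathcal T\lessapprox K^2Y+\tau^2K^2K_2T$. If $T\ge N^{3\epsilon}$, then
\[
\mathcal Q\lessapprox K^2Y+K^2K_2T+K^4T\Big(1+\frac{Y^2}{L^2}\Big).
\]
\end{proposition}

Both sums split into orbits of quadruples $(\bp_1,\bp_1',\bp_2,\bp_2')$, with $\bp_2=\bp_1$ in $\mathcal T$. We discard the orbits whose smooth factor vanishes identically.

For real $\bc$, choose $\gamma\in\mathrm{SL}_2(\mathbb R)$ with bottom row $\bc$. Let $s_i$ and $s_i'$ be the ratios of the first to the second coordinate of $\gamma\bp_i$ and $\gamma\bp_i'$. The differences of these numbers are the quotients in \eqref{eq:invariants}. With $l_i=s_i-s_i'$, the phase of the smooth factor is $x'(l_1-l_2)$. On the support, $l_1$ and $l_2$ have the same sign and
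\begin{equation}\label{eq:lengths}
1\le Y|l_i|\le1+\eta.
\end{equation}
Put $h_0=\det(\bp_1,\bp_2)$, so that $|h_0|/(4A^2)\le|s_1-s_2|\le|h_0|/A^2$ on the support. Call the orbit \emph{far} if $|h_0|>8\eta K_1$, and \emph{near} otherwise.

\subsection{Far Orbits}
These occur only in $\mathcal Q$, and they have $|h_0|\ll A^2/L$.

\begin{lemma}\label{lem:far}
If $T\ge N^{3\epsilon}$, the far orbits contribute $\lessapprox K^4TY^2/L^2$ to $\mathcal Q$.
\end{lemma}

\begin{proof}
We use the coordinates $y_i=\bc\bp_i/A$. Write $\bp_1'/B=(\lambda_1\bp_1+\lambda_2\bp_2)/A$. Since $|\det(\bp_1,\bp_1')|\asymp K$, we have $\lambda_2\ll K_1/|h_0|\ll1$. Evaluating at a point of the support gives $\lambda_1\ll1$. Thus $\bp_1'$ lies in a symmetric parallelogram of area $O(K_2)$. As $\bp_1'$ is primitive, (G) leaves $O(K_2)$ choices for it. The same holds for $\bp_2'$, so each orbit $(h_0,\beta)$ of $(\bp_1,\bp_2)$ extends to $O(K_2^2)$ orbits of quadruples.

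These bounds on the coefficients also show that the smooth factor has the form required in Lemma~\ref{lem:osc}, with $F=x'/Y\asymp T$ and $g=Y(l_1-l_2)$.

To compute the Hessian at a point $\bc$, write nearby rows as $(c,d)\gamma$. Then $l_1-l_2$ becomes $\int(ct+d)^{-2}d\kappa(t)$, where $\int d\kappa=\int_{s_1'}^{s_1}dt-\int_{s_2'}^{s_2}dt$. Its Hessian at $(c,d)=(0,1)$ is $6\int(\begin{smallmatrix}t^2&t\\t&1\end{smallmatrix})d\kappa(t)$. Therefore
\[
\det\Hess_\bc(l_1-l_2)=18\iint(t-t')^2d\kappa(t)\,d\kappa(t')=3(l_1-l_2)(l_1^3-l_2^3)-36\,l_1l_2D^2,
\]
where $D=s_1-s_2-\frac12(l_1-l_2)$.

For a far orbit $|s_1-s_2|\ge2\eta/Y$. By \eqref{eq:lengths}, $|D|\ge3\eta/(2Y)$ and $|D|\asymp|h_0|/A^2$. So the first term on the right is at most $36\eta^2Y^{-4}$, while $36\,l_1l_2D^2\ge81\eta^2Y^{-4}$. The determinant therefore has size $h_0^2/(A^4Y^2)$. The map $\bc\mapsto\by$ has determinant $h_0/A^2$, whence $|\det\Hess_\by g|\asymp1$. Euler's relation $(\Hess g)\by=-3\nabla g$ then gives $|\nabla g|\asymp1$.

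By Lemmas~\ref{lem:orbit} and~\ref{lem:osc} and \eqref{eq:count2}, the total is
\[
\lessapprox K_2^2\sum_{0<|h_0|\ll A^2/L}\frac{A^2}{|h_0|}\cdot\frac1T\cdot\frac{h_0^2T^2}{A^2}\ll\frac{K_2^2TA^4}{L^2}=\frac{K^4TY^2}{L^2}.\qedhere
\]
\end{proof}

\subsection{Coordinates for Near Orbits}\label{ssec:near}
For near orbits we normalize the pair $(\bp_1,\bp_1')$. Its invariants $(h,\beta)$ satisfy $K\le|h|\le8K$, so the factor $AB/|h|$ in Lemma~\ref{lem:orbit} is $\asymp Y$. We use the coordinates $\by=(\bc\bp_1/A,\bc\bp_1'/B)$.

On the support $|s_1'-s_2'|\le9\eta/Y$, so $|\det(\bp_1',\bp_2')|\le36\eta K_2$. Together with $|h_0|\le8\eta K_1$ and the supports of $w,w'$, this shows that
\[
\frac{\bp_2}A=\mu\Big(\frac{\bp_1}A+u\frac{\bp_1'}B\Big),\qquad\frac{\bp_2'}B=\mu'\Big(\frac{\bp_1'}B+v\frac{\bp_1}A\Big),\qquad\mu,\mu'\asymp1,\quad u,v\ll\eta,
\]
with absolute constants. The orbit is determined by $(h,\beta,u,v)$. Non-proportional integer vectors have determinant at least $1$ in absolute value, which gives the following.
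\begin{itemize}
\item[(S)] For fixed $(h,\beta)$, the possible values of $u$, together with $0$, are spaced $\gg1/K_1$ apart. Those of $v$, together with $0$, are spaced $\gg1/K_2$ apart.
\end{itemize}
By \eqref{eq:invariants}, $s_1-s_2=\frac h{AB}g_1$ and $s_2'-s_1'=\frac h{AB}g_2$, where
\[
g_1=\frac u{y_1(y_1+uy_2)},\qquad g_2=\frac v{y_2(y_2+vy_1)}.
\]
The phase is thus $\frac{x'h}{AB}g$, with $g=g_1+g_2$. The amplitude $V$ has bounded derivatives, because the argument of each weight is bounded on its support and has bounded logarithmic derivatives. In $\mathcal T$ we have $u=0$ and $v\ll\tau$.

By (S) and $K_2\le N^{2\epsilon}T$, each $(h,\beta)$ has $\lessapprox1$ pairs $(u,v)$ with $|u|,|v|\le2N^{3\epsilon}/T$. By \eqref{eq:trivial}, these orbits contribute
\begin{equation}\label{eq:diag}
\lessapprox K^2Y.
\end{equation}

Divide the other near orbits into $O(\log N)$ ranges $M\le\max(|u|,|v|)<2M$, where $N^{3\epsilon}/T\le M\ll\eta$. On $[\frac12,2]^2$ we have
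\begin{equation}\label{eq:grad}
\nabla g=-2\big(uy_1^{-3},vy_2^{-3}\big)+O(M^2),\qquad\text{so that }|\nabla g|\asymp M.
\end{equation}
We apply Lemma~\ref{lem:osc} to $g/M$, with $F=x'hM/(AB)$. Then $|F|\asymp TM$, and only the frequencies $|\bxi|\asymp|F|$ matter.

\subsection{Near Orbits with a Common Fraction}

\begin{lemma}\label{lem:three}
The orbits in the range $M$ with $u=0$ contribute $\lessapprox M^2K^2K_2T$.
\end{lemma}

\begin{proof}
By (S), we may assume $M\gg1/K_2$, and there are $O(K_2M)$ values of $v$. By \eqref{eq:grad}, only frequencies with $\xi_1\ll|F|(M+\delta)$ and $|\xi_2|\asymp|F|$ matter. Lemma~\ref{lem:osc}(b) gives $\widehat\Phi\ll\delta$.

We claim that also $\widehat\Phi\ll\delta^2/M$. Put $y_3=y_2+vy_1$. Let $V_0$ be a fixed smooth function supported in $[\frac14,4]^2$ and equal to $1$ on $[\frac12,3]^2$. Then
\[
V(\by)=V_0(y_2,y_3)\int\widehat V(\boldsymbol\zeta)e(\boldsymbol\zeta\cdot\by)\,d\boldsymbol\zeta,\qquad\|\widehat V\|_1\ll1.
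\]
For each $\boldsymbol\zeta$, pass to the variables $(y_2,y_3)$, which costs a Jacobian factor $1/|v|$. The phase becomes $Fv/(My_2y_3)$ plus a linear function, and Lemma~\ref{lem:osc}(c) proves the claim.

Thus $\widehat\Phi\ll\delta^2/(M+\delta)$. Summing over $h$, $\beta$ and $v$ with Lemma~\ref{lem:orbit} and \eqref{eq:count1}, we obtain
\[
\lessapprox K\cdot K_2M\cdot\frac{Y\delta^2}{M+\delta}\Big(\frac{K^2F^2(M+\delta)}{AB}+\frac{KF^2}{B^2}\Big)\lessapprox M^2K^2K_2T\Big(1+\frac1{K_2M}\Big).\qedhere
\]
\end{proof}

\subsection{The Remaining Near Orbits}
Here the Hessian may vanish, and we compensate by averaging over $v$.

\begin{lemma}\label{lem:near}
The orbits in the range $M$ with $u\ne0$ contribute $\lessapprox K^4T+K^2Y$.
\end{lemma}

\begin{proof}
By (S), we may assume $K_1\gg1$. Then \eqref{eq:count2} applies and gives
\begin{equation}\label{eq:nu}
\sum_{h,\beta}\nu_{h,\beta}(U)\lessapprox K^2U^2/Y\qquad(U>0).
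\end{equation}
A direct calculation gives $\det\Hess g_i=3g_i^4$. Hence
\begin{equation}\label{eq:J}
J:=\det\Hess g=3g_1^4+3g_2^4+uvJ_0(\by,u,v),
\end{equation}
where $J_0$ is smooth and $J_0(\by,0,0)=36(y_1y_2)^{-4}$. Since $g_1^4+g_2^4\asymp M^4$, there are absolute constants $C_1,C_2>0$ such that $|J|\gg M^4+|uv|$ on $[\frac12,2]^2$ unless
\begin{equation}\label{eq:sing}
C_1M^4\le|uv|\le C_2M^4.
\end{equation}

\emph{Step 1: orbits for which \eqref{eq:sing} fails.} Lemma~\ref{lem:osc}(c) gives $\widehat\Phi\ll\delta^2M^2/(M^4+|uv|)$. By (S), treating $v=0$ separately, the sum of this bound over $(u,v)$ is $\lessapprox\delta^2(M^2K_1K_2+K_1/M)$. By Lemma~\ref{lem:orbit} and \eqref{eq:nu}, these orbits contribute
\[
\lessapprox K^2TM\big(M^2K_1K_2+K_1/M\big)\ll K^4T.
\]

\emph{Step 2: the direction of the gradient.} Assume \eqref{eq:sing} from now on. Then either
\[
\text{(i)}\ \ |u|\asymp M,\ |v|\asymp M^3,\qquad\text{or}\qquad\text{(ii)}\ \ |v|\asymp M,\ |u|\asymp M^3.
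\]
For fixed $u$, the real numbers $v$ in the range $M$ that satisfy \eqref{eq:sing} form at most two intervals. We treat each interval $I$ separately.

For $t\in[\frac12,2]$, let $\Theta(t,v)$ be the value at $\by=(1,t)$ of $\partial_2g/\partial_1g$ in case (i), and of $\partial_1g/\partial_2g$ in case (ii). By \eqref{eq:grad} the denominator has size $M$. Let $\Theta_{\bxi}$ be $\xi_2/\xi_1$ or $\xi_1/\xi_2$ accordingly. Lemma~\ref{lem:osc}(a,b) gives
\begin{equation}\label{eq:ray}
\widehat\Phi(\bxi)\ll\delta\meas\{t:|\Theta(t,v)-\Theta_{\bxi}|\le C_3\delta\}
\end{equation}
for an absolute constant $C_3$. We claim that
\begin{equation}\label{eq:Theta}
|\partial_t\Theta|\asymp|J|/M^2\ll1,\qquad|\partial_v\Theta|\gg1.
\end{equation}
Indeed, Euler's relation gives $\det(\nabla g,\partial_2\nabla g)=-J/3$ at $(1,t)$, which proves the first estimate. Since $\partial_vg=(y_2+vy_1)^{-2}$, we have $|\partial_v\Theta|\asymp|(\partial_1-v\partial_2)g|/M^2$. Now $|(\partial_1-v\partial_2)g_1|\asymp|u|$ and $|(\partial_1-v\partial_2)g_2|\asymp v^2$. As $\eta$ is small, the first dominates in case (i) and the second in case (ii). This proves the second estimate.

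We split the measure in \eqref{eq:ray} according to the size of $\partial_t\Theta$.

\emph{Step 3: points with $|\partial_t\Theta|\ge1/K_2$.} Fix $h,\beta,u,\bxi$ and $\Delta\ge1/K_2$. For real $\theta$, consider
\[
\mathcal C_\theta=\{(t,v)\in[\tfrac12,2]\times I:\Theta(t,v)=\theta,\ \Delta\le|\partial_t\Theta|\le2\Delta\}.
\]
This set is defined by $O(1)$ polynomial conditions of bounded degree, so it has $O(1)$ connected components (see~\cite{BCR}). By \eqref{eq:Theta}, each component is a point or the graph of a strictly monotone function $v(t)$ with $v'(t)\ll\Delta$. By (S), $\mathcal C_\theta$ therefore contains $\ll1+K_2\Delta\ll K_2\Delta$ points whose coordinate $v$ comes from an orbit. Changing variables from $t$ to $\theta$ yields
\[
\sum_v\meas\{t:|\Theta-\Theta_{\bxi}|\le C_3\delta,\ \Delta\le|\partial_t\Theta|\le2\Delta\}\ll\frac1\Delta\int_{|\theta-\Theta_{\bxi}|\le C_3\delta}K_2\Delta\,d\theta\ll\delta K_2.
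\]
Sum over $O(\log N)$ dyadic values of $\Delta$, over $O(K_1)$ values of $u$, and over $h,\beta,\bxi$ by \eqref{eq:nu}. The contribution is
\[
\lessapprox Y\cdot\delta^2K_1K_2\cdot K^2F^2/Y\lessapprox K^4T.
\]

\emph{Step 4: points with $|\partial_t\Theta|<1/K_2$.} Here $J\ll M^2/K_2$. For fixed $h,\beta,t$, we show that only $O(K_1)$ pairs $(u,v)$ have this property.

In case (i), \eqref{eq:J} gives $|\partial_vJ|\asymp M$ on $I$. By (S), each $u$ then admits $O(1)$ values of $v$. In case (ii), \eqref{eq:J} gives $\partial_v(J/v)=9v^2y_2^{-8}+O(M^3)\asymp M^2$ on $I$, while $J/v\ll M/K_2$. Each $u$ then admits $O(1/M)$ values of $v$, and there are $O(K_1M^3)$ values of $u\ne0$. The count follows in both cases.

For each such $(t,u,v)$, the relevant $\bxi$ lie in a symmetric parallelogram of diameter $O(|F|)$ and area $O(\delta F^2)$. Let $\lambda_{h,\beta}$ be the length of a shortest non-zero vector of $\Lambda_{h,\beta}$. By (G), there are $\ll\delta F^2/Y+|F|/\lambda_{h,\beta}$ such $\bxi\ne0$. Applying \eqref{eq:nu} for dyadic $U\le\sqrt Y$ gives $\sum_{h,\beta}\lambda_{h,\beta}^{-1}\lessapprox K^2Y^{-1/2}$. After integration over $t$, the contribution is
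\[
\ll\sum_{h,\beta}Y\delta K_1\Big(\frac{\delta F^2}Y+\frac{|F|}{\lambda_{h,\beta}}\Big)\lessapprox K^2K_1\big(T+\sqrt{YT}\big)\ll K^4T+K^2Y,
\]
because $K_1\le K$ and $K^3\sqrt{YT}$ is the geometric mean of the last two terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
For $\mathcal T$, combine \eqref{eq:diag} with Lemma~\ref{lem:three} for $M\ll\tau$. For $\mathcal Q$, combine \eqref{eq:diag} with Lemmas~\ref{lem:far}, \ref{lem:three} and~\ref{lem:near}.
\end{proof}

\section{Bounding the Sum $S$}\label{sec:S}

The bound for $\mathcal Q$ requires some oscillation. When there is almost none, we use Weil's bound instead.

\begin{lemma}\label{lem:weil}
If $T<N^{3\epsilon}$, then $S\lessapprox N^{1/4}$.
\end{lemma}

\begin{proof}
Here $K\lessapprox1$, and $AB\ge Y/8$ gives $B\lessapprox A$. Split $\Sigma$ into the $O(K^2)$ orbits $(h,\beta)$, now with $m=1$ only. For $\bc=(c,d)$ we have $r\equiv\overline d/c\bmod1$. By Lemma~\ref{lem:orbit}, each orbit contributes
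\[
\sum_{A\le c\le2A}\ \sum_{(d,c)=1}\chi(c,d)\,e\Big(\frac{\ell\overline d}c\Big)\Phi\Big(\frac cA,\frac{\beta c+hd}B\Big),
\]
where $\chi$ is bounded and periodic modulo $4$. The function $\Phi$ is supported in $[1,2]^2$ and has first derivatives $\lessapprox1$.

Weil's bound $|S(a,b;c)|\le\sigma_0(c)(a,b,c)^{1/2}c^{1/2}$ for Kloosterman sums \cite[Corollary 11.12]{IK} gives, by completion,
\[
\sum_{d\in\mathcal I,\ (d,c)=1}e\Big(\frac{\ell\overline d}c+\theta d\Big)\lessapprox(\ell,c)^{1/2}c^{1/2}
\]
for all real $\theta$ and all intervals $\mathcal I$ of length $\lessapprox c$. Expanding $\chi$ in additive characters and summing by parts, we find $\Sigma\lessapprox A^{3/2}\sigma_0(|\ell|)\lessapprox N^{3/4}$. Hence $S\lessapprox N^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Lemma~\ref{lem:weil} we may assume $T\ge N^{3\epsilon}$. Put $L_0=K\sqrt N$, and note that
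\[
K^2T=L_0^2/Y,\qquad K_2T=L_0^2/A^2.
\]
We distinguish three cases, according to which of $Y$, $A^2$ and $L_0$ is smallest.
\begin{enumerate}
\item[a.] If $Y$ is smallest, Proposition~\ref{prop:two} applies.
\item[b.] If $A^2$ is smallest, take $\tau=\min(1,A\sqrt Y/L_0)$. Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:four} give
\[
|S|^2\lessapprox\frac{A^2}K\Big(\frac1\tau+\frac{\tau L_0^2}{A^2Y}\Big)\ll\frac{A^2}K+\frac{A\sqrt N}{\sqrt Y}\ll\sqrt N.
\]
\item[c.] If $L_0$ is smallest, take $L=\max(L_0,|\ell|)$. Proposition~\ref{prop:four} gives $\mathcal Q\lessapprox K^2Y$. By Lemma~\ref{lem:cauchy}, $|S|^2\lessapprox L/K\ll\sqrt N+|\ell|$.\qedhere
\end{enumerate}
\end{proof}

\section{Application to the Shifted Convolution}\label{sec:final}

We now prove Theorem~\ref{thm:main}. Put $\Psi_{q,q'}(t)=f_q(t+\ell)f_{q'}(t)$. Since $H(n)$ is real, Lemma~\ref{lem:expansion} gives the absolutely convergent expansion
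\begin{equation}\label{eq:product}
H(n+\ell)H(n)=\sum_{r,r'\in\Q/\Z}G(r)\overline{G(r')}\,\Psi_{q,q'}(n)\,e\big(\ell r+n(r-r')\big).
\end{equation}

\subsection{The Diagonal}
Let $c_q(\ell)$ denote the Ramanujan sum. For $s>0$,
\begin{align*}
\mathcal Z(s):=\sum_{r\in\Q/\Z}\frac{|G(r)|^2e(\ell r)}{(q^*)^s}
&=\Big(1+2\cdot4^s\sum_{j\ge2}\frac{c_{2^j}(\ell)}{2^{j(1+s)}}\Big)\sum_{q\text{ odd}}\frac{c_q(\ell)}{q^{1+s}}\\
&=\frac{\mathfrak s_s(\ell)}{(1-2^{-1-s})\zeta(1+s)},
\end{align*}
where the fractions are grouped by denominator. The last step uses $c_q(\ell)=\sum_{d\mid(q,\ell)}d\,\mu(q/d)$. In particular, $\mathcal Z(2)=8\mathfrak s_2(\ell)/(7\zeta(3))$ and $\mathcal Z(1)=8\mathfrak s_1(\ell)/\pi^2$.

For $0<y\le y'$, Lemma~\ref{lem:expansion} gives
\[
W(y)W(y')=\frac{\pi^2}9-\frac\pi6(y+y')+O\big((y')^{2-2\epsilon}\big).
\]
Since $|c_q(\ell)|\le(q,\ell)$, the terms $r=r'$ in \eqref{eq:product} total
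\[
\frac{\pi^2}{144}\mathcal Z(2)\sqrt{n(n+\ell)}-\frac\pi{48}\mathcal Z(1)\big(\sqrt n+\sqrt{n+\ell}\big)+O\Big(\sigma_0(\ell)\,n^\epsilon\sqrt{\frac{n+\ell}n}\Big).
\]
Sum this over $n\le X$ and compare the monotone sums with integrals. We obtain the two main terms of Theorem~\ref{thm:main}, with error $O(X^{1+2\epsilon})$.

\subsection{The Off-Diagonal}
For $\theta\notin\Z$ put $C_\theta(t)=e\big((\lfloor t\rfloor+\frac12)\theta\big)/(2i\sin\pi\theta)$. This function has period $1$ in $\theta$ and jumps by $e(n\theta)$ at $t=n$. Also $\Psi_{q,q'}(t)\to0$ as $t\to0$. By partial summation, the terms $r\ne r'$ of \eqref{eq:product}, summed over $n\le X$, equal
\begin{equation}\label{eq:off}
R_0(X)-\int_0^XR_1(t)\frac{dt}t,
\end{equation}
where
\[
R_j(t):=\sum_{\substack{r,r'\in\Q/\Z\\r\ne r'}}G(r)\overline{G(r')}\,e(\ell r)\,C_{r-r'}(t)\,(t\partial_t)^j\Psi_{q,q'}(t).
\]
The interchanges are justified by $|C_{r-r'}|\le qq'$ and the decay of $W$.

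Choose $\varrho\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{n\in\Z}\varrho(\theta+n)=1$. Inserting $\varrho(r-r')$ turns $R_j(t)$ into a sum over $\Q^2/\Z$. Separate the odd denominators from those divisible by $4$. Then apply smooth partitions of unity to $q$, $q'$ and $r-r'$, with $A,B\ge\frac12$ running over powers of $\sqrt2$ and $Y\ge1$ over powers of $1+\eta/3$.

On each class of denominators, $f_q(t)$ and $t\partial_tf_q(t)$ have the form $\sqrt t\,q^{-1}U(q/\sqrt t)$, with $U$ smooth on $[0,\infty)$ and rapidly decaying together with its derivatives. Each piece of $\varrho(\theta)/\sin\pi\theta$ has the form $Yk(Y\theta)$. Consequently, for every $C>0$,
\[
R_j(t)\ll\sqrt{t(t+\ell)}\sum_{A,B}\Big(1+\frac{A+B}{\sqrt{t+\ell}}\Big)^{-C}\sum_{Y\le8AB}|S|.
\]
Here $S$ is the largest of $O(1)$ sums of the type in Theorem~\ref{thm:S}. They have $x'=\lfloor t\rfloor+\frac12$ and $x=x'+\ell$, and their weights have uniformly bounded derivatives.

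The trivial bound $S\ll\sqrt{AB}$ shows that the terms with $\max(A,B)>(t+\ell)^{(1+\epsilon)/2}$ contribute $O(1)$ to the sum over $A,B,Y$. It also bounds the whole sum by $O(\ell^{1/2+\epsilon})$ when $t\le\ell$ or $t\ll_\epsilon1$. In the remaining range, Theorem~\ref{thm:S} applies with $N=x'$. Hence
\[
R_j(t)\ll\sqrt{t(t+\ell)}\;X^{O(\epsilon)}\big(X^{\frac14}+\ell^{\frac12}\big)\qquad(0<t\le X).
\]
Since $\ell\le X$, it follows that \eqref{eq:off} is $\ll X^{1+O(\epsilon)}(X^{1/4}+\ell^{1/2})$. Rescaling $\epsilon$ completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
In case (c) of \S\ref{sec:S}, the diagonal of $\mathcal Q$ contributes $L/K$ to the bound for $|S|^2$, and the far orbits contribute $KN/L$. Their product is $N$, so no choice of $L$ improves the exponent $\frac54$. Further progress toward \eqref{eq:conj} by this method would require cancellation among the dual terms of Lemma~\ref{lem:far}, which we bounded in absolute value, as well as a replacement for Lemma~\ref{lem:weil}.
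\end{remark}

\end{document}
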